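\documentclass[english]{lipics-v2021}
\nolinenumbers
\newcommand{\OO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\def\Patrascu{P\u atra\c scu}
\newtheorem{subproblem}[theorem]{Subproblem}

\title{Dynamic Subgraph Connectivity in Minor-Free Graphs with Polylogarithmic Update Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dynamic Subgraph Connectivity in Minor-Free Graphs}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
We give the first data structures that maintain connectivity in \emph{polylogarithmic} amortized time, while \emph{vertices} are switched on and off, for every graph class that excludes a fixed minor or topological minor. They are deterministic, allow edge insertions and deletions, and can also maintain the number of connected components. Frigioni and Italiano (ESA'97) had obtained polylogarithmic bounds for planar graphs. For the classes considered here, separators or the general method of Chan, \Patrascu, and Roditty (FOCS'08) gave only $n^{\Omega(1)}$ update time.

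Specifically, for any fixed excluded topological minor we obtain $O(\log^4 n/\log\log n)$ update time and $O(\log n/\log\log n)$ query time, or $O(n^\eps)$ update time and $O(1)$ query time. For $K_h$-minor-free graphs, the update and query times are near $h^2$ and $h$. Lowering either exponent would give polynomially faster algorithms for combinatorial 4-clique detection or online matrix-vector multiplication, respectively.
\end{abstract}

\section{Introduction}

Connectivity in an undirected graph can be maintained in polylogarithmic time under \emph{edge} updates~\cite{HLT}. Frigioni and Italiano~\cite{FI} introduced the corresponding problem for \emph{vertex} updates, now called \emph{dynamic subgraph connectivity}:
\begin{quote}
Given an $n$-vertex graph $G=(V,E)$, maintain a set $A\subseteq V$ of active vertices, as vertices are switched on and off, so that we can quickly tell whether two query vertices are connected in the induced subgraph $G[A]$.
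\end{quote}
Even in a sparse graph, one vertex may have $\Omega(n)$ neighbors and may be switched over and over. Simulating a switch by edge updates is therefore too slow.

\subparagraph*{Previous work by Frigioni and Italiano.}
For planar graphs, Frigioni and Italiano~\cite{FI} achieved $O(\log^3 n)$ amortized time per operation over sequences of $\Omega(n)$ operations, including edge updates that keep the graph planar. Borradaile, Pettie, and Wulff-Nilsen~\cite{BPW} gave faster planar structures for the case when vertices are only switched off.

The question we settle is how far polylogarithmic time extends beyond planarity. Apart from easy cases such as bounded degree or bounded treewidth, we know of no such extension in the literature. For a fixed minor-free graph, separator-based sparsification~\cite{EGIS} can be adapted to give update time near $\sqrt n$. Graphs excluding a topological minor include bounded-degree expanders, so they do not even have small separators.

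\subparagraph*{Previous work by Chan, \Patrascu, and Roditty.}
For general graphs with $m$ edges, Chan~\cite{Chan} obtained the first sublinear bounds. Chan, \Patrascu, and Roditty~\cite{CPR} improved the update time to $\OO(m^{2/3})$, with $\OO(m^{1/3})$ query time.\footnote{We write $\OO$ to suppress factors polylogarithmic in $n$, and $\eps$ for any positive constant. Logarithms are base 2.} Their structure does not answer ``global'' queries, such as whether $G[A]$ is connected. There are conditional polynomial lower bounds~\cite{HKNS}, and the exponent $2/3$ is conditionally optimal for combinatorial algorithms~\cite{JX}. Since subdividing edges does not make the problem easier, sparsity alone does not help.

\subparagraph*{Other related work.}
Vertex-failure oracles~\cite{BPW,DP,LS,LLPSW} process one batch of failures before answering queries. In general graphs their update time is polynomial in the size of the batch, whereas in our problem the set of inactive vertices is arbitrary and evolves over time. Pilipczuk et al.~\cite{PSSTV} showed that excluded topological minors essentially delimit the tractability of static model checking for first-order logic with connectivity. Recently, Karczmarz and W{\l}odarczyk~\cite{KW} obtained $n^{1-\Omega(1/h^2)}$ bounds for the harder problem of fully dynamic reachability in $K_h$-minor-free digraphs.

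\subparagraph*{New results.}
Table~\ref{tab} lists our bounds. We allow edge insertions and deletions as well as switches, provided that $G$, including its inactive vertices, always stays in the class. An amortized update time of $U$ means that preprocessing and any $T$ updates take $O((n+T)U)$ time in total. Query bounds are worst-case. The algorithms are given only $G$, $A$, and $h$, and use no embedding, separator, or structural decomposition.

Qualitatively, we obtain polylogarithmic time on every class excluding a topological minor, for both pairwise and global queries. Among subgraph-closed classes this is as far as one can go, under the Online Matrix-Vector Multiplication (OMv) hypothesis and a mild encoding assumption.

Quantitatively, the exponents of $h$ for $K_h$-minor-free graphs are conditionally optimal, with the update bound being so for combinatorial algorithms (Section~\ref{sec:lb}). For fixed $h$, our $O(\log n/\log\log n)$ query time is optimal for any structure with polylogarithmic update time, already on forests under edge updates~\cite{PD}. On planar graphs our queries are faster than Frigioni and Italiano's, but our updates are slower. We do not claim that the factor $h^5$ in the table, or the factor $2^{O(h)}$ that we pay for global queries, is best possible.

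\begin{table}[h]
\centering
\begin{tabular}{|l|ll|l|}
\hline
Graph class & Query time & Update time (amort.) & Ref.\\
\hline
General, $m$ edges & $\OO(m^{1/3})$ & $\OO(m^{2/3})$ & \cite{CPR}\\
Planar & $O(\log^3 n)$ & $O(\log^3 n)$ & \cite{FI}\\
\hline
Fixed excluded topological minor & $O(\log n/\log\log n)$ & $O(\log^4 n/\log\log n)$ & new\\
Fixed excluded topological minor & $O(1)$ & $O(n^\eps)$ & new\\
No $K_h$ minor & $\OO(h)$ & $\OO(h^2)$ & new\\
No $K_h$ topological minor & $\OO(h)$ & $\OO(h^5)$ & new\\
\quad number of components & $O(1)$ & $2^{O(h)}\log^4 n$ & new\\
\hline
\end{tabular}
\caption{Bounds for dynamic subgraph connectivity.}
\label{tab}
\end{table}

\subparagraph*{Techniques and new ideas.}
We start from Chan and Huang's method~\cite{CH} for dynamic connectivity of geometric objects in the plane, which builds on Afshani and Chan's~\cite{AC}. Its key idea is that disjoint connected components can meet a small set of recently updated objects in only a few ways, and that this information can be maintained by \emph{repeated splitting}, paying only for the smaller side. We show that an excluded minor can take the place of planar geometry (Section~\ref{sec:comb}).

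We then apply the method at logarithmically many time scales at once. Layered rebuilding is standard~\cite{BS}. In hierarchies of compressed graphs, however, the number of changes typically multiplies from level to level, which leads to $n^{o(1)}$ bounds at best (see, e.g., \cite{CGHPS}). Our main new idea is to count the changes at each level \emph{directly in $G$}, so that the overheads of different levels add up instead; see Section~\ref{sec:key}. Section~\ref{sec:dyn} derives the results.

\section{Recap of Chan and Huang's Method}

Chan and Huang~\cite{CH} divide the updates into phases of length $q$. The objects inserted in the current phase form a small set $Q$, and the other objects are only deleted. Two connected components of these other objects are \emph{equivalent} if they intersect the same members of $Q$. A combinatorial lemma bounds the number of equivalence classes by $O(q^3)$. Connectivity can thus be read from a small \emph{proxy graph} on $Q$ and the classes. When a class or a component splits, only its smaller side is moved to a new structure, and a potential of the form $\sum x\log x$ pays for the moves.

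Rebuilding costs at least $n/q$ per update, and working on the proxy graph costs a polynomial in $q$, so one level cannot give polylogarithmic time. We want to treat the proxy graph by the same method, with shorter phases. This requires a proxy graph of size \emph{linear} in $q$ that also \emph{changes} little.

To keep the dependence on $h$ polynomial, we also borrow a device of Chan, \Patrascu, and Roditty~\cite{CPR}. A component with many neighbors in $Q$ gets its own node, and a component with few is replaced by a clique on its neighbors. The equivalence classes themselves are needed only for global queries.

\section{A Combinatorial Lemma for Excluded Minors}
\label{sec:comb}

All graphs are simple, and $3\le h\le n+1$. A \emph{topological minor} of $G$ is a graph that has a subdivision contained in $G$. We use three known facts about a graph with $N\ge1$ vertices. If it has no $K_h$ minor, it has $O(h\sqrt{\log h}\cdot N)$ edges~\cite{Kos,Tho}. If it has no $K_h$ topological minor, it has $O(h^2N)$ edges~\cite{BT,KS} and at most $2^{O(h)}N$ cliques~\cite{LO}.

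Let $Q\subseteq V$, and let $\calC$ be a family of disjoint connected vertex sets that avoid $Q$. The \emph{boundary} $\partial C$ of $C\in\calC$ is its set of neighbors in $Q$. Sets with the same boundary are \emph{equivalent}. Given a threshold $k$, we call $C$ \emph{heavy} if $|\partial C|>k$ and \emph{light} otherwise. A pair of vertices of $Q$ is \emph{covered} if it is an edge of $G$ or is contained in the boundary of a light set.

\begin{lemma}[Combinatorial lemma]
\label{lem:comb}
Suppose that $G$ has (a) no $K_h$ minor, or (b) no $K_h$ topological minor. There are $k\ge2$ and $\lambda\ge k^2$, depending only on $h$, such that for all $Q$ and $\calC$:
\begin{enumerate}
\item there are at most $\lambda|Q|/k^2$ heavy sets;
\item their boundaries have total size at most $\lambda|Q|$;
\item at most $\lambda|Q|$ pairs are covered.
\end{enumerate}
In case (a), $k=O(h\sqrt{\log h})$ and $\lambda=O(h^2\log h)$. In case (b), $k=h$ and $\lambda=O(h^5)$, and moreover $\calC$ has at most $2^{O(h)}(|Q|+1)$ equivalence classes.
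\end{lemma}

The greedy argument below is familiar from kernelization~\cite{KLPRRSS}, and the sampling argument is in the style of Clarkson and Shor~\cite{CS}.

\begin{proof}
Choose an integer $d\ge1$ such that every $N$-vertex minor of $G$ in case (a), or topological minor in case (b), has at most $dN$ edges. We can take $d=O(h\sqrt{\log h})$ and $d=O(h^2)$, respectively.

We first bound the covered pairs, for any $k\ge2$. At most $d|Q|$ of them are edges. For each other covered pair, fix a light set that covers it. Sample each vertex of $Q$ independently with probability $1/k$. Say that a pair \emph{survives} if its two vertices are the only sampled vertices in the boundary of its set. This has probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(ek^2)$. Distinct surviving pairs have distinct sets, so they form a topological minor on the sample. Their expected number is thus at most $d|Q|/k$. Hence at most $(d+edk)|Q|$ pairs are covered.

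In case (a), let $k=2d$, and suppose that there are $p$ heavy sets. Contracting them gives a bipartite minor with $m$ edges, where $2dp\le m\le d(p+|Q|)$. So $p\le|Q|$ and $m\le2d|Q|$, and $\lambda=7d^2$ works.

In case (b), let $k=h$. Go through the sets one by one, and give each set a pair of its boundary vertices that has not been given out yet, if there is one. The chosen pairs form a topological minor $J$ on $Q$, so at most $d|Q|$ sets receive a pair. The boundary of every other set is a clique of $J$, and therefore has size less than $h$. This proves the bound on equivalence classes. It also shows that
\begin{quote}
$(*)$ any family of disjoint connected sets that avoid $Q$ and have at least $h$ neighbors in $Q$ each has at most $d|Q|$ members.
\end{quote}

It remains to bound the total size of the heavy boundaries. Take a rooted spanning tree of each heavy set $C$, and assign each $x\in\partial C$ to one of its neighbors in $C$. The \emph{weight} of a subtree is the number of vertices assigned to it. Repeatedly cut off a lowest subtree of weight at least $h$. Less than $h$ weight is left in each heavy set, and by $(*)$ at most $d|Q|$ subtrees are cut off in all.

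Consider a cut-off subtree with root $u$ and weight $w$. Each child subtree of $u$ has weight less than $h$. So $u$ has at least $w/h$ internally disjoint paths to distinct vertices of $Q$: an edge to each vertex assigned to $u$, and a path through each child subtree of positive weight. Over all cut-off subtrees, these paths form a subdivision of a graph with at most $(d+1)|Q|$ vertices. There are thus at most $d(d+1)|Q|$ paths. The total weight is at most $hd(d+1)|Q|+hd|Q|=O(h^5|Q|)$.
\end{proof}

From now on, $k$ and $\lambda$ are as in this lemma. It applies to the current graph $G$ at every moment.

\section{Solving the Key Subproblem: Maintaining Proxy Graphs}
\label{sec:key}

\subsection{The Hierarchy}

Fix an integer $b$ with $2\le b\le n$. Let $L=\lceil\log_b n\rceil$ and $q_i=b^{L-i}$. For $1\le i\le L$, divide the updates into \emph{$i$-phases} of $q_i$ consecutive updates. For a sequence of $T$ updates, put $T'=n+T$. As $q_i\le n$, there are at most $T'/q_i$ such phases.

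An update \emph{touches} the switched vertex, or the two ends of the updated edge. Let $Q_0=V$, and for $i\ge1$ let $Q_i$ be the set of vertices touched in the current $i$-phase. We carry out an update in three steps:
\begin{enumerate}
\item \emph{Promote} each touched vertex in turn, by adding it to all of $Q_1,\ldots,Q_L$.
\item Switch the vertex, or insert or delete the edge.
\item Reset $Q_i$ to $\emptyset$ for each $i$ whose phase ends.
\end{enumerate}
We always have $Q_0\supseteq Q_1\supseteq\cdots\supseteq Q_L$ and $|Q_i|\le2q_i$. Between updates, $Q_L=\emptyset$.

An \emph{$i$-component} is a connected component of $G[A\setminus Q_i]$; there are no $0$-components. Its boundary $\partial_iC$ is its set of neighbors in $Q_i$, active or not, and it is heavy or light according to $|\partial_iC|$. Let $P_i$ be the set of pairs in $Q_i$ that are covered with respect to the $i$-components. In particular, $P_0=E$.

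The \emph{proxy graph} $H_i$ has a node for each vertex of $Q_i$ and for each heavy $i$-component. It has two kinds of edges:
\begin{itemize}
\item a \emph{star edge} joins each heavy $i$-component $C$ to each vertex of $\partial_iC$;
\item a \emph{link} joins $x,y\in Q_i$ whenever $\{x,y\}\in P_0\cup\cdots\cup P_i$.
\end{itemize}
Thus $H_0=G$. Links from lower levels are kept so that we never need to find out which lower-level component produced a link.

\begin{subproblem}[Proxy graph maintenance]
\label{sub}
Maintain $H_1,\ldots,H_L$ explicitly, in time per update polynomial in $\lambda$, $b$, and $\log n$.
\end{subproblem}

The graph $H_i$ need not be a minor of $G$. Nevertheless, it is small.

\begin{lemma}
\label{lem:size}
$H_i$ has $O(\lambda q_i/k^2)$ nodes and $O(\lambda q_i)$ edges.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:comb} bounds the nodes and the star edges. For the links, consider all sets that are light $j$-components for some $j\le i$. Any two are nested or disjoint. Each avoids $Q_i$ and has at most $k$ neighbors in $Q_i$, since $Q_i\subseteq Q_j$. The maximal ones are disjoint, and every link is covered with respect to them. Apply Lemma~\ref{lem:comb} to these sets and $Q_i$.
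\end{proof}

Level $i$ will see $G$ only through $H_{i-1}$. Call an $i$-component \emph{visible} if it contains a vertex of $Q_{i-1}$ or a heavy $(i-1)$-component, and \emph{hidden} otherwise. A hidden $i$-component avoids $Q_{i-1}$, so it is itself a light $(i-1)$-component. It is then light at level $i$ too. In particular, heavy components are visible.

Let $F_i$ be the subgraph of $H_{i-1}$ induced by the heavy $(i-1)$-components and the active vertices of $Q_{i-1}\setminus Q_i$. An \emph{attachment} is an edge of $H_{i-1}$ between a node of $F_i$ and a vertex of $Q_i$.

\begin{lemma}
\label{lem:struct}
For each visible $i$-component $C$, the nodes of $F_i$ that lie in $C$ form one connected component of $F_i$. Their attachments lead to exactly the vertices of $\partial_iC$.
\end{lemma}
\begin{proof}
Each node of $F_i$ lies in one $i$-component. A link of $H_{i-1}$ is an edge of $G$ or stands for a path whose interior lies in $A\setminus Q_j\subseteq A\setminus Q_i$ for some $j<i$. A star edge stands for an edge of $G$. So the edges of $F_i$ stay within $i$-components, and the attachments of $C$ lead to $\partial_iC$.

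Conversely, take a path through $C$ from a node in $C$ to another such node or to a vertex of $\partial_iC$. Cut it at the vertices of $Q_{i-1}$. Each resulting subpath is a single edge or has its interior in one $(i-1)$-component. If that component is heavy, replace the subpath by star edges through its node (just one star edge if the path starts or ends there). Otherwise replace the subpath by a link. We obtain the required walk.
\end{proof}

\subsection{New Idea: Counting Changes in the Original Graph}

The following observation is immediate from the definitions.

\begin{observation}
\label{obs}
Within an $i$-phase, the $i$-components and their boundaries change only when a vertex $v\notin Q_i$ is promoted. If $v$ is inactive, it is added to the boundaries of the adjacent $i$-components. If $v$ is active, the $i$-component containing $v$ is \emph{hit}: it is replaced by zero or more \emph{pieces}, each adjacent to $v$, and the other $i$-components are unaffected.

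A heavy or visible $i$-component stays so until it is hit. Every $i$-component that becomes heavy or visible is adjacent to $v$.
\end{observation}

Say that a light $i$-component \emph{retires} when it is hit or turns heavy.

\begin{lemma}
\label{lem:pairs}
In an $i$-phase, $O(\lambda q_i/k^2)$ light $i$-components retire, and $O(\lambda q_i)$ insertions and deletions occur in $P_i$.
\end{lemma}
\begin{proof}
At most $2q_i$ components are hit. A component that turns heavy is either hit later or is heavy at the end of the phase. Lemma~\ref{lem:comb} now gives the first bound.

A pair leaves $P_i$ only when an edge is deleted or a component retires, and a retirement removes at most $k^2$ pairs. So there are $O(\lambda q_i)$ deletions. The number of insertions is at most the number of deletions plus the final size of $P_i$, which is $O(\lambda q_i)$.
\end{proof}

To count changes to $H_i$, we must say which nodes keep their identity. A heavy component that is not hit keeps its node. When a heavy component $K$ is hit, list its heavy pieces as $C_1,\ldots,C_z$, in order of nonincreasing boundary size. Then $C_1$ \emph{inherits} the node of $K$, and the others get new nodes. If $z=0$, the node is deleted. We will use the following property of the old boundary $\partial_iK$ and the new set $P_i$:
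\begin{equation}
\label{eq:lost}
\text{every $x\in\partial_iK$ satisfies $\{x,v\}\in P_i$ or lies in $\partial_iC_j$ for some $j$.}
\end{equation}
Indeed, $x$ is adjacent to $v$ or to a piece, and every piece is adjacent to $v$.

A \emph{change} to $H_i$ is a node or edge that is gained or lost, comparing $H_i$ before and after a promotion or Step~2. Resets are not counted.

\begin{lemma}
\label{lem:changes}
Each $H_i$ undergoes $O(\lambda T'\log n)$ changes in total.
\end{lemma}
\begin{proof}
For $i=0$ there are at most $T$ changes, so let $i\ge1$.

A link can disappear from $H_i$ only when it leaves some $P_j$ with $j\le i$. By Lemma~\ref{lem:pairs}, this happens $O(\lambda T')$ times for each $j$, hence $O(L\lambda T')$ times in all. The number of link insertions exceeds this by at most the sum of the sizes of $H_i$ at the ends of the $i$-phases. That sum is $O(\lambda T')$ by Lemma~\ref{lem:size}.

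For star edges, fix one $i$-phase. Let $f(x)=x\log x$, with $f(0)=0$. Summing over the heavy $i$-components, define
\[
\Lambda=\sum_C|\partial_iC|,\qquad \Phi=\sum_C f(|\partial_iC|).
\]
Both are initially zero. For a constant $c$, we have $f(y)-f(x)\le c\log n\cdot\max\{0,y-x\}$ for all integers $0\le x,y\le n^2$.

Consider the promotion of $v\notin Q_i$. Let $\rho$ be the number of pairs in the new $P_i$ that contain $v$. If a heavy component $K$ is hit, put
\[
D=|\partial_iK|,\qquad D_j=|\partial_iC_j|,\qquad D'=\sum_{j\ge1}D_j,\qquad Y=\sum_{j\ge2}D_j.
\]
Otherwise put $Y=0$. We claim that
\begin{equation}
\label{eq:pot}
Y+\Delta\Phi\ \le\ c\log n\cdot(\Delta\Lambda+\rho).
\end{equation}
If no heavy component is hit, the degrees of the heavy nodes only grow, and the claim is clear. Otherwise $\Delta\Lambda=D'-D$, and \eqref{eq:lost} gives $\Delta\Lambda+\rho\ge0$. Since $D_j\le D'/2$ for $j\ge2$, we have $\sum_jf(D_j)\le f(D')-Y$. Therefore
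\[
Y+\Delta\Phi\le f(D')-f(D)\le c\log n\cdot\max\{0,\Delta\Lambda\}\le c\log n\cdot(\Delta\Lambda+\rho).
\]

Now sum \eqref{eq:pot} over the phase. The pairs counted by $\rho$ have just entered $P_i$, so $\sum\rho=O(\lambda q_i)$ by Lemma~\ref{lem:pairs}. At the end, $\Lambda=O(\lambda q_i)$ and $\Phi\ge0$. Hence $\sum Y=O(\lambda q_i\log n)$. By \eqref{eq:lost}, a promotion deletes at most $\rho+Y$ star edges. The number of insertions is the number of deletions plus the final $\Lambda$. So star edges change $O(\lambda q_i\log n)$ times per phase.

Finally, each node change is a promotion or comes with a change of star edges.
\end{proof}

Note that the bound for $H_i$ does not use the bound for $H_{i-1}$. This is what prevents the logarithmic factors from compounding.

\subsection{Repeated Splitting}

At level $i\ge1$ we store the following, using balanced search trees as dictionaries:
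\begin{itemize}
\item The graph $H_i$, with adjacency lists.
\item The graph $F_i$, in the deterministic structure of Holm, de Lichtenberg, and Thorup~\cite{HLT}. This supports edge updates and connectivity queries in $O(\log^2n)$ amortized time. Isolated nodes are recycled from a pool.
\item A \emph{record} for each visible $i$-component $C$, to which its nodes in $F_i$ point. It holds $\partial_iC$, its size, and the number of attachments to each boundary vertex. If $C$ is heavy, it points to the node of $C$ in $H_i$.
\item The nonzero counters $c_i(x,y)$, where $c_i(x,y)$ is the number of visible light $i$-components whose boundary contains $x$ and $y$.
\end{itemize}
Arrays indexed by $V$ give constant-time access to membership in $Q_i$ and to the node of a vertex. Since hidden $i$-components are light $(i-1)$-components,
\begin{equation}
\label{eq:link}
\text{$x,y\in Q_i$ are linked in $H_i$}\iff\text{they are linked in $H_{i-1}$ or $c_i(x,y)>0$.}
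\end{equation}

\begin{lemma}
\label{lem:locate}
Given an active vertex $u$, we can find the records of all visible components containing $u$, over all levels, in $O(kL)$ time.
\end{lemma}
\begin{proof}
At the first level $i$ with $u\notin Q_i$, if there is one, $u$ is a node of $F_i$ and points to its record. At each later level $i$, let $K$ be the component found most recently, say at level $j<i$. The components in between were hidden, so $K$ is the $(i-1)$-component of $u$.

If $K$ is heavy at level $j$, then $j=i-1$, and its node in $F_i$ points to the desired record. Otherwise we scan $\partial_jK$ in $O(k)$ time. This set contains all active neighbors of $K$, and these lie in $Q_{i-1}$. If one of them is outside $Q_i$, it is a node of $F_i$ and points to the desired record. If not, $K$ is a hidden $i$-component.
\end{proof}

\begin{lemma}
\label{lem:time}
Given the changes to $H_{i-1}$, and the records of the hit components, level $i$ can be maintained in $O(\lambda(b+\log n)T'\log^2n)$ total time.
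\end{lemma}
\begin{proof}
Fix an $i$-phase in which $H_{i-1}$ undergoes $\delta$ changes, and put $M=\lambda q_{i-1}+\delta$. By Lemma~\ref{lem:size}, $O(M)$ nodes and edges appear in $H_{i-1}$ during the phase.

At the start, $Q_i$ and $H_i$ are empty. We build $F_i$ and the records from $H_{i-1}$ in $O(M\log^2n)$ time. Step~2 of an update affects neither $F_i$ nor the attachments, because the touched vertices are in $Q_i$. It requires checking at most one link by \eqref{eq:link}.

Now consider the promotion of $v\notin Q_i$. If a visible component is hit, we first save its boundary if it is light, or its node if it is heavy. We then proceed in three stages.

\subparagraph*{Records.}
The differences between the old and new $F_i$, and between the old and new attachments, can be read from the changes to $H_{i-1}$ and the adjacency list of $v$ in $H_{i-1}$. A vertex joins $Q_i$ only once per phase, so there are $O(M)$ differences in the phase. We apply all insertions first and then all deletions, keeping one record per connected component of the intermediate graph.

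No insertion merges two old records. Each new $i$-component is contained in an old one, so a new edge between old nodes stays within an old record, by Lemma~\ref{lem:struct}. (An inherited node stands for a subset of what it stood for before, so this applies to it too.) A new node is a heavy $(i-1)$-component. Its neighbors in $F_i$ are old vertex nodes, all in the same old $i$-component. It joins their record, or gets a new record if it has no such neighbors.

After each edge deletion, we ask whether the two ends are still connected. If not, we search from both ends in lockstep, as in~\cite{ES,CH}, and stop when one search finishes. The \emph{volume} of a side is its total number of nodes, edge ends, and attachments. The searches take $O(y)$ time, where $y$ is the smaller volume. We move the smaller side to a new record in $O(y\log n)$ time. Empty records are discarded.

The sum of $f(\text{volume})$ over all records is initially $O(M\log n)$. It grows by $O(\log n)$ per inserted item, does not grow under deletions, and drops by at least $y$ in a split. So this stage takes $O(M\log^2n)$ time per phase.

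By Lemma~\ref{lem:struct}, the records now describe the new visible components. A visible component that was not hit keeps its record, because it loses no nodes and its part of the graph stays connected throughout.

\subparagraph*{Counters and links.}
By Observation~\ref{obs}, the visible components that are new or changed are those with an attachment to $v$. We list them from the adjacency list of $v$. If a visible light component has retired, we decrement the counters of all pairs in its old boundary. For each newly visible light component, including the visible light pieces, we increment the counters of all pairs in its boundary. If a previously visible component has gained $v$ and is still light, we increment only the pairs containing $v$.

At any time there are $O(\lambda q_{i-1}/k^2)$ visible components, since each contains a node of $H_{i-1}$. At most $2q_i$ of them are hit in the phase. So only $O(\lambda q_{i-1}/k^2)$ components are ever visible. The boundary of each only grows, so each causes $O(k^2)$ counter operations. The total is $O(M)$.

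We then use \eqref{eq:link} to recheck the pairs whose counter changed, the changed links of $H_{i-1}$, and the links of $H_{i-1}$ at $v$.

\subparagraph*{Stars.}
We create the new heavy nodes with their edges, and add an edge to $v$ at every old heavy node that now needs one. Suppose that a heavy component $K$ was hit. If it has no heavy piece, we delete its node. Otherwise we must delete the edges to $\partial_iK\setminus\partial_iC_1$. By \eqref{eq:lost}, it suffices to test the vertices linked to $v$ in the new $H_i$ and the vertices of $\partial_iC_2,\ldots,\partial_iC_z$. Each test corresponds to an edge just inserted in $H_i$. So this stage takes $O(\log n)$ time per change to $H_i$.

\subparagraph*{Analysis.}
There are at most $T'/q_i$ phases, so the terms $\lambda q_{i-1}$ sum to at most $b\lambda T'$. By Lemma~\ref{lem:changes}, the changes to $H_{i-1}$ and $H_i$ number $O(\lambda T'\log n)$. The lemma follows.
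\end{proof}

\begin{corollary}
\label{cor}
We can solve Subproblem~\ref{sub} in $O(\lambda(b+\log n)\log^2n\cdot\log_bn)$ amortized time per update.
\end{corollary}
\begin{proof}
Before promoting an active vertex, we find the visible components that it will hit by Lemma~\ref{lem:locate}. We then process the levels in increasing order, passing the changes to $H_i$ on to level $i+1$. Rebuilding also goes in increasing order. A reset at level $i$ coincides with resets at all higher levels, so it never has to be passed on as a list of changes. Now sum Lemma~\ref{lem:time} over the $L$ levels.
\end{proof}

\section{Dynamic Subgraph Connectivity}
\label{sec:dyn}

\subsection{Connectivity Queries}

Let $u$ be active, and let $K$ be its connected component in $G[A]$. Between updates $Q_L=\emptyset$, so $K$ is the $L$-component of $u$. A hidden component is also a component at the previous level. Hence the last record found by Lemma~\ref{lem:locate} is the record of $K$, at the largest level where $K$ is a visible component. This record depends only on $K$ and determines $K$. To answer a query, we compare the last records found for the two vertices.

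\begin{theorem}
\label{thm:main}
Let $2\le b\le n$. Under vertex switches and edge insertions and deletions, there is a deterministic dynamic subgraph connectivity structure with $O(k\log_bn)$ query time and $O(\lambda(b+\log n)\log^2n\cdot\log_bn)$ amortized update time, where
\begin{itemize}
\item $k=O(h\sqrt{\log h})$ and $\lambda=O(h^2\log h)$ if $G$ never has a $K_h$ minor;
\item $k=h$ and $\lambda=O(h^5)$ if $G$ never has a $K_h$ topological minor.
\end{itemize}
\end{theorem}

The pairwise bounds in Table~\ref{tab} follow by choosing $b=\lceil\log n\rceil$ or $b=\lceil n^{\eps/2}\rceil$.

\subsection{Global Queries}

Links do not tell us how many light components are cut off when a vertex is switched off. For this we keep track of the equivalence classes. We use case (b) of Lemma~\ref{lem:comb}, with $k=h$; it covers $K_h$-minor-free graphs too.

For $X\subseteq Q_i$, let $\mu_i(X)$ be the number of light $i$-components with boundary $X$, and let $\nu_i(X)$ count the visible ones among them. Between updates, $\mu_L(\emptyset)$ is the number of connected components of $G[A]$.

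The hidden $i$-components are exactly the light $(i-1)$-components that have no active neighbor outside $Q_i$. Thus $\mu_0=0$, and
\begin{equation}
\label{eq:mu}
\mu_i(X)=\nu_i(X)+\sum_{\substack{Z:\ Z\cap Q_i=X,\\ (Z\setminus Q_i)\cap A=\emptyset}}\mu_{i-1}(Z).
\end{equation}
By Lemma~\ref{lem:comb}, $\mu_i$ has $2^{O(h)}q_i$ nonzero entries. We store them in a dictionary, together with a list, for each vertex, of the entries containing it. As before, we count the changes directly in $G$.

\begin{lemma}
\label{lem:classes}
In an $i$-phase, the entries of $\mu_i$ change $2^{O(h)}q_i$ times in total.
\end{lemma}
\begin{proof}
Let $\calD$ be the family of all subsets of boundaries of light $i$-components. It always has size $2^{O(h)}q_i$. Sets leave $\calD$ only when a component retires, at most $2^h$ at a time. By Lemma~\ref{lem:pairs}, sets therefore enter $\calD$ only $2^{O(h)}q_i$ times during the phase.

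Suppose that the promotion of $v\notin Q_i$ changes $\mu_i(X)$. By Observation~\ref{obs}, either $X$ is the old boundary of a retiring component, or $X\cup\{v\}$ is the new boundary of a light component. In the second case, $X\cup\{v\}$ has just entered $\calD$. Each retirement or entering set is charged at most twice.
\end{proof}

\subparagraph*{Update time.}
At the start of an $i$-phase, we evaluate \eqref{eq:mu} by scanning $\mu_{i-1}$ and the records. Step~2 of an update changes no term, since the touched vertices are in $Q_i$.

We update $\nu_i$ along with the counters. Each component that is ever visible in the phase causes $O(h)$ changes to $\nu_i$. The term for $Z$ needs to be recomputed only when $\mu_{i-1}(Z)$ changes or a member of $Z$ joins $Q_i$. The latter happens at most $h$ times per phase. After each promotion, we pass the net changes to $\mu_i$ on to the next level.

A phase with $\delta$ changes to $\mu_{i-1}$ thus costs $2^{O(h)}(q_{i-1}+\delta)\log n$ time. By Lemma~\ref{lem:classes}, the total is $2^{O(h)}bT'\log n$ per level. We choose $b=\lceil\log n\rceil$ and add the cost from Corollary~\ref{cor}.

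\begin{theorem}
For graphs with no $K_h$ topological minor, the number of connected components of $G[A]$ can be maintained deterministically, under vertex switches and edge updates, with $O(1)$ query time and $2^{O(h)}\log^4n$ amortized update time.
\end{theorem}

\section{Limits on Further Improvement}
\label{sec:lb}

The reductions in this section follow Jin and Xu~\cite{JX} and Henzinger et al.~\cite{HKNS}. We only add the remark that the hard instances have small vertex covers. A graph with a vertex cover of size $s$ has no $K_{s+2}$ minor, since at most one branch set can avoid the cover.

In the OMv problem, an $N\times N$ Boolean matrix is multiplied by $N$ vectors that arrive one at a time. The OMv hypothesis states that this cannot be done in $O(N^{3-\delta})$ time for any $\delta>0$. The Combinatorial 4-Clique hypothesis states the same for combinatorial algorithms detecting a 4-clique in an $N$-vertex graph in $O(N^{4-\delta})$ time.

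\begin{theorem}
\label{thm:lb}
Consider a structure for dynamic subgraph connectivity in $K_h$-minor-free graphs, with $h$ part of the input and with polynomial preprocessing time. Let $0<\eps<1$.
\begin{enumerate}
\item If it is combinatorial, with $\OO(h^{2-\eps})$ update time and $\OO(h^{3-\eps})$ query time, then the Combinatorial 4-Clique hypothesis fails.
\item If it has $\OO(h^a)$ update time for some constant $a\ge1$, and $\OO(h^{1-\eps})$ query time, then the OMv hypothesis fails.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $s=\lceil N^\gamma\rceil$ for a sufficiently small constant $\gamma>0$.

For the first part, take three copies of the vertex set of the input graph. Divide them into groups of sizes $s$, $s^2$, and $s$, respectively. For each of the $O(N^3/s^4)$ triples $(X,Y,Z)$ of groups, build a graph with the input edges between $X$ and $Y$ and between $Y$ and $Z$. Add a source adjacent to all of $X$ and a sink adjacent to all of $Z$. Then $X\cup Z$ is a vertex cover, so $h=O(s)$.

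For each input vertex $w$, make the neighbors of $w$ the only active vertices of $Y$. Next, for each neighbor $x\in X$ of $w$, make $x$ the only active vertex of $X$, and the common neighbors of $w$ and $x$ the only active vertices of $Z$. The source is connected to the sink if and only if some $y\in Y$ and $z\in Z$ form a clique with $w$ and $x$. Each $w$ requires $O(s^2)$ switches and $s$ queries. A triple thus costs $s^{O(1)}+\OO(Ns^{4-\eps})$ time, and the total is $\OO(N^{4-\gamma\eps})$.

For the second part, divide the matrix into blocks of $\lceil s^{a+1}\rceil$ rows and $s$ columns. Represent each block as a bipartite graph, and add a root adjacent to all columns. The columns form a vertex cover. To multiply a block by a vector, activate exactly the columns where the vector is 1, and ask for each row whether it is connected to the root. This takes $\OO(s^{a+2-\eps})$ time. Over all blocks and vectors, including preprocessing, the time is $N^2s^{O(1)}+\OO(N^{3-\gamma\eps})$.
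\end{proof}

Finally, a subgraph-closed class that excludes no topological minor contains a subdivision of every graph. Following Pilipczuk et al.~\cite{PSSTV}, say that the class \emph{encodes topological minors efficiently} if such a subdivision can be computed in polynomial time. We may then replace each graph in the second reduction by a subdivision of size $s^{O(1)}$ in the class, keeping the subdividing vertices active. Operations that take $n^{o(1)}$ time now take $s^{o(1)}$ time, so the reduction applies with $a=1$ and $\eps=1/2$. Together with Theorem~\ref{thm:main}, this gives:

\begin{theorem}
If a subgraph-closed class excludes a topological minor, it admits dynamic subgraph connectivity with polylogarithmic update and query time. If it encodes topological minors efficiently, then $n^{o(1)}$ update and query time with polynomial preprocessing is impossible under the OMv hypothesis.
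\end{theorem}

\end{document}
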